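\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\renewcommand\labelenumi{\rm (\roman{enumi})}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[subsection]{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\type}[1]{$\mathrm{#1}$}
\newcommand{\no}[1]{$#1^{o}$}

\begin{document}
\title[Nonrational Fano threefolds with class group of rank two]{Nonrational Fano threefolds with class group of rank two: a short proof}
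\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's classification of nonrational terminal Gorenstein Fano threefolds of Picard number $1$ and genus at least $5$ with class group of rank $2$. It rests on splitting the anticanonical class into two summands, one from each side of the Sarkisov link.
\end{abstract}
\maketitle

\section{Introduction}
To decide which Fano threefolds are rational is a classical problem, and for smooth ones the answer is largely known \cite{IP}. Threefolds with terminal Gorenstein singularities and Picard number $1$ were studied by Prokhorov \cite{P1}, \cite{P2}, who sorted them by the rank of the class group. In rank one he proved the following (see~\ref{notation} for the notation).

\begin{theorem}[{\cite[Theorem~1.1]{P1}}]
\label{th:1}
A nonrational Fano threefold $Y$ with locally factorial terminal singularities and $\rho(Y)=1$ is one of the following:
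\begin{enumerate}
\item a del Pezzo threefold $Y_d$ of degree $d\le 3$, smooth if $d=3$;
\item a threefold of index $1$ with $(-K_Y)^3\le 10$;
\item a smooth threefold $Y_{14}$ of index $1$ with $(-K_Y)^3=14$.
\end{enumerate}
If $\iota(Y)=1$ and $(-K_Y)^3\ge 8$, then $-K_Y$ is very ample.
\end{theorem}

Throughout the paper $X$ is a Fano threefold with terminal Gorenstein singularities, $\rho(X)=1$ and $\rk\Cl(X)=2$. It is the midpoint of a Sarkisov link \cite[\S4.1]{IP}
\[
\xymatrix@R=1.3em{
&\hat X\ar[dl]_f\ar[dr]^{\tau}\ar@{-->}[rr]&&\hat X'\ar[dl]_{\tau'}\ar[dr]^{f'}\\
Y&&X&&Y'
}
\]
Here $\tau$, $\tau'$ are the two small $\QQ$-factorializations, the dashed arrow is a flop, and $f$, $f'$ are extremal Mori contractions. Our aim is a simpler proof of the main theorem of \cite{P2}.

\begin{theorem}[{\cite[Theorem~1.2]{P2}}]
\label{th:2}
If $X$ is nonrational and has genus $g\ge5$, then, up to exchanging the sides, its link appears in the following table.
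\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|>{\raggedright\arraybackslash}p{0.35\textwidth}|>{\raggedright\arraybackslash}p{0.35\textwidth}|c}
\hline
&$g$&$f$&$f'$&$\#$\\\hline
\no{1}&$5$&$\mathrm{dP}_4$&$\mathrm{dP}_4$&$4$\\
\no{2}&$5$&conic on $Y_{14}$&conic on $Y'_{14}$&$10$\\
\no{3}&$5$&smooth point of $Y_2$&smooth point of $Y_2$&$12$\\
\no{4}&$8$&standard $\mathrm{CB}_5$&standard $\mathrm{CB}_5$&$1$\\
\no{5}&$9$&point of $Y_3$&point of $Y_3$&$6$\\\hline
\no{6}&$5$&$\mathrm{dP}_3$&$\mathrm{CB}_7$&$1$\\
\no{7}&$5$&\type{cA_1}-point of $Y_{10}$&$\mathrm{CB}_6$&$6$\\
\no{8}&$6$&$\mathrm{dP}_4$&$\mathrm{CB}_6$&$2$\\
\no{9}&$6$&line on $Y_{14}$&$\mathrm{CB}_5$&$6$\\
\no{10}&$6$&twisted cubic on $Y_3$&$\frac12(1,1,1)$-point of $Y_{21/2}$&$6$\\
\no{11}&$6$&line on $Y_2$&$\mathrm{dP}_3$&$1$\\
\no{12}&$8$&conic on $Y_3$&$\mathrm{dP}_4$&$1$\\\hline
\end{tabular}
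\end{center}
In \no{3} and \no{5} an involution of $X$ exchanges the two sides. A general $X$ in each row has exactly $\#$ singular points. Conversely, every $X$ in the rows \no{2}, \no{4}, \no{5}, \no{9}, \no{10}, \no{12} is nonrational, and so is a general $X$ in each of the other rows.
\end{theorem}

In the table $\mathrm{dP}_k$ is a del Pezzo fibration of degree $k$ over $\PP^1$, and $\mathrm{CB}_k$ is a conic bundle over $\PP^2$ whose discriminant has degree $k$. The other entries are centers of blowups. The cubic $Y_3\subset\PP^4$ and the threefolds $Y_{14},Y_{14}'\subset\PP^9$ are smooth, while $Y_2$ and the genus $6$ threefold $Y_{10}\subset \PP^7$ are locally factorial. The Fano threefold $Y_{21/2}$ has anticanonical degree $21/2$ and one singular point. The word \emph{standard} in \no{4} means that the total space is smooth. This condition is implicit in \cite[\S\S3.4, 4.1]{P2}, and we show that $X$ is rational when it fails.

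The proof in \cite{P2} goes through the types of $f$. It bounds the center of a blowup by means of projective models of $Y$ and Castelnuovo's inequality, and then identifies $f'$ from descriptions of individual links (cf.\ \cite{IP}, \cite{JPR}, \cite{T89}, \cite{T}). We treat both sides at once. Outside \no{3} and \no{5}, each side supplies a natural generator of $\Cl(X)/\ZZ K_X$ of degree less than $(-K_X)^3$. These two classes $D$, $D'$ must then satisfy
\[
-K_X=D+D'.
\]
Serre duality applied to this equality controls the flopping curves. The result is three linear relations between the invariants of the two sides, from which both contractions and the number $\#$ can be read off.

As in \cite{P2}, the classification starts from Theorem~\ref{th:1} and the Mori--Cutkosky theorem. It does not use Castelnuovo's bound, the theory of trigonal threefolds, standard models of conic bundles, theta-characteristics, or any previously known link. Explicit models and the classical nonrationality theorems enter only in the last two assertions of Theorem~\ref{th:2}. For examples in each row, which the theorem does not ask for, see \cite[\S3]{P2}.

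Comparing intersection numbers across a flop is the method of Iskovskikh and Takeuchi \cite[\S4.1]{IP}, \cite{T89}. When $f$ and $f'$ are both fibrations, the equality above already occurs in \cite[\S5]{P2}, and so does the sign argument for two conic bundles. Lemma~\ref{lem:cubic} inverts the construction of \cite[\S3.4]{P2}. Threefolds $X$ with a single node are classified in \cite{CKMS} and \cite{KP}, where the blowup of the node plays a role similar to its role in that lemma.

The splitting is proved in Sect.~\ref{sect:split} and the table is derived from it in Sect.~\ref{sect:proof}. Sections~\ref{sect:descr} and~\ref{sect:nonrat} deal with singular points and with nonrationality.

\section{Preliminaries}
\subsection{Notation}
\label{notation}
The ground field is algebraically closed of characteristic $0$. By the Lefschetz principle we take it to be $\CC$. We write $\rho$ for the Picard number and $\iota$ for the Fano index. A del Pezzo threefold of degree $d$ is a terminal Gorenstein Fano threefold with $\iota=2$ and $(-K)^3=8d$. For $d=1,2,3$ it is, respectively, a double cover of $\PP(1,1,1,2)$, a double cover of $\PP^3$, and a cubic \cite{Shin}.

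The threefolds $\hat X$, $\hat X'$ are locally factorial \cite[Lemma~5.1]{Ka}, so we identify $\Pic(\hat X)=\Cl(X)=\Pic(\hat X')\simeq\ZZ^2$. If one of them is smooth, then so is the other, since flops preserve smoothness \cite{Ko}. Put
\[
H:=-K_X,\qquad h:=H^3=2g-2.
\]
If $\iota(X)=1$, then $h\le22$, because $X$ is smoothable (\cite{Na}, see \cite[\S1]{P1}). A general member of a large multiple of $H$ misses the flopping curves. Hence a product $H\cdot A\cdot B$ has the same value on $\hat X$ and on $\hat X'$. We call $H^2\cdot A$ the \emph{degree} of $A$. Since $\tau$ is small, nonzero effective divisors have positive degree.

\begin{theorem}[\cite{Mo}, \cite{Cu}]
\label{th:MC}
Let $f\colon V\to Y$ be an extremal Mori contraction of a projective locally factorial terminal threefold, with $\dim Y>0$. Then $f$ is a del Pezzo fibration over a smooth curve, or a conic bundle over a smooth surface, or the blowup, with exceptional prime divisor $E$, of
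\begin{itemize}
\item[\type{B_1}:] an integral locally complete intersection curve in the smooth locus of $Y$;
\item[\type{B_2}:] a smooth point;
\item[\type{B_{3,4}}:] a \type{cA_1}-point, where $E$ is a quadric and $\OOO_E(E)=\OOO_E(-1)$;
\item[\type{B_5}:] a point $\frac12(1,1,1)$, where $E\simeq\PP^2$ and $\OOO_E(E)=\OOO_E(-2)$.
\end{itemize}
In the cases \type{B_1}, \type{B_2}, \type{B_{3,4}} the threefold $Y$ is locally factorial and terminal.
\end{theorem}

In our link $Y$ is therefore $\PP^1$, $\PP^2$, or a Fano threefold with $\rho(Y)=1$. We denote by $M$ the pullback to $\hat X$ of the ample generator of $\Pic(Y)$. Primes refer to the right-hand side.

\section{Splitting of the anticanonical class}
\label{sect:split}
The following assumption holds in all rows of the table except \no{3} and \no{5}.

\begin{ass}
\label{ass}
We have $h\ge8$, and each of $f$, $f'$ is of one of these kinds:
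\begin{itemize}
\item[(I)] $\mathrm{dP}_k$ with $k\le4$;
\item[(II)] $\mathrm{CB}_k$ with $k\ge5$;
\item[(III)] type \type{B_5};
\item[(IV)] type \type{B_1} or \type{B_{3,4}}, with $\iota(Y)=1$ and $(-K_Y)^3\le14$;
\item[(V)] type \type{B_1} or \type{B_{3,4}}, with $Y=Y_d$ and $d\le3$.
\end{itemize}
\end{ass}

\subsection{Invariants of one side}
Put $D:=E$ in the cases (III), (IV), and $D:=M$ otherwise. Define on $\hat X$
\[
n:=H^2\cdot D,\qquad c:=H\cdot(H-D)\cdot D,\qquad \kappa:=(H-D)^2\cdot D.
\]
If $D$ is represented by a smooth surface, then $c=-K_D\cdot H$ and $\kappa=K_D^2$. This gives the first three lines of \eqref{eq:table} below.

For type \type{B_1} let $m$ be the degree of the blown up curve $\Gamma$ with respect to the ample generator of $\Pic(Y)$, and let $p$ be its arithmetic genus. For type \type{B_{3,4}} put $m=p=0$. With $\iota=\iota(Y)$, in both cases
\[
H=\iota M-E,\quad M^2\cdot E=0,\quad M\cdot E^2=-m,\quad E^3=2-2p-\iota m.
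\]
This gives the last two lines, and also
\begin{equation}
\label{eq:h}
h=(-K_Y)^3-2\iota m+2p-2.
\end{equation}
\begin{equation}
\label{eq:table}
\begin{array}{c|c|c|c|c}
&n&c&\kappa&n-c\\\hline
\text{(I)}&k&k&k&0\\
\text{(II)}&12-k&10-k&8-k&2\\
\text{(III)}&1&3&9&-2\\
\text{(IV)}&m+2-2p&m+4-4p&8-8p&2p-2\\
\text{(V)}&4d-m&2d-m&d-m&2d
\end{array}
\end{equation}

\begin{proposition}
\label{prop:split}
Under Assumption~\textup{\ref{ass}} we have $H=D+D'$. In particular,
\begin{equation}
\label{eq:rel}
n+n'=h,\qquad c=c'.
\end{equation}
\end{proposition}

\begin{proof}
First, $D\equiv M \pmod{\ZZ H}$. In the case (IV) this holds because $M=H+E$, so only (III) needs an argument. Note that in all five cases $f$ contracts a curve $\ell$ with $H\cdot\ell=1$. Hence $\Cl(X)=\ZZ H\oplus\ZZ M$ and $\iota(X)=1$. In the case (III) the class $2H+E=f^*(-2K_Y)$ is a positive multiple of $M$. Its cube $8h+4$ is cube-free for even $h\le22$. So $2H+E=M$.

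Thus each of $D$, $D'$ generates $\Cl(X)/\ZZ H\simeq\ZZ$. The class $D$ is $\tau$-ample, while $D'$ is $\tau'$-ample and hence $\tau$-negative. So they are opposite generators: $D+D'=aH$ with $a\in\ZZ$. Taking degrees gives $ah=n+n'>0$, and it remains to show that $n<h$ (and likewise $n'<h$).

In the cases (I)--(III) we have $n\le7$. In the case (IV) the formula \eqref{eq:h} reads $n=(-K_Y)^3-h-m$, so $n\le6$. In the case (V) suppose that $n\ge h\ge8$. Then
\[
4d+2p-2\le 3m\le 3(4d-8),
\]
which forces $d=3$, $m=4$, $n=h=8$ and $p=1$. A quartic curve of arithmetic genus $1$ in $\PP^4$ lies in a hyperplane. So $M-E=H-D$ is a nonzero effective class of degree $h-n=0$, which is impossible.

Hence $a=1$, and $c=H\cdot D\cdot D'=c'$.
\end{proof}

\begin{proposition}
\label{prop:flop}
Under Assumption~\textup{\ref{ass}} we have $p=0$ on every side of kind \textup{(IV)}. Each nontrivial fiber of $\tau$, with reduced structure, is a smooth rational curve $l$ with $D\cdot l=1$. The number $s$ of these curves satisfies
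\begin{equation}
\label{eq:e}
1\le s\le e:=\kappa+\kappa'-c.
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge1$ let $\lambda(j)$ be the length of $R^1\tau_*\OOO(-jD)$. The sheaf $\OOO(-jD)$ has the same direct image under $\tau$ and $\tau'$, because both are small. Its higher direct images under $\tau'$ vanish by the Kawamata--Viehweg theorem, because $-D$ is $\tau'$-ample. Therefore
\begin{equation}
\label{eq:lambda}
\lambda(j)=\chi(\hat X',-jD)-\chi(\hat X,-jD).
\end{equation}
Since $-D=K_{\hat X'}+D'$, Serre duality turns the case $j=1$ into
\[
\lambda(1)+\chi(\hat X,-D)+\chi(\hat X',-D')=0.
\]
If $D=M$, then $\chi(\hat X,-D)=\chi(Y,\OOO_Y(-1))=0$. If $D=E$, then $\chi(\hat X,-D)=1-\chi(\OOO_E)$, which is $0$ in the case (III) and $p$ in the case (IV). So the three terms are nonnegative and all vanish. This proves the first assertion and gives $\lambda(1)=0$.

The number $D^3+D^2\cdot D'=H\cdot D^2$ is the same on both sides, whence
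\[
(D^3)_{\hat X}-(D^3)_{\hat X'}=(D^2\cdot D')_{\hat X'}-(D^2\cdot D')_{\hat X}=\kappa'-(c-\kappa)=e.
\]
Apply Riemann--Roch to \eqref{eq:lambda}. The quadratic and constant terms cancel, and $\lambda(1)=0$ determines the linear one. We get $\lambda(j)=e(j^3-j)/6$, so $\lambda(2)=e$.

Let $l$ be a reduced nontrivial fiber of $\tau$. Since $R^2\tau_*=0$, the space $H^1(l,-jD)$ is a quotient of the stalk of $R^1\tau_*\OOO(-jD)$ at $\tau(l)$. For $j=1$ it vanishes, so $D\cdot l\le\chi(\OOO_l)\le1$. Hence $l\simeq\PP^1$ and $D\cdot l=1$. Then $H^1(l,-2D)\ne0$, so every such fiber contributes to $\lambda(2)$.
\end{proof}

\section{Description of the varieties in the table}
\label{sect:descr}

\begin{lemma}
\label{lem:cubic}
Suppose that $g=8$ and both $f$, $f'$ are $\mathrm{CB}_5$. Then $X$ is birational to a cubic threefold $V$ with terminal singularities, and $V$ is smooth if and only if $\hat X$ is.
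\end{lemma}

\begin{proof}
Here $e=1$, so there is one flopping curve $l$. On $\hat X$ we have $D'\cdot l=-1$ and $D'^3=(H-D)^3=-1$. Two general members of $|D'|$ meet in a multiple of $l$ and a disjoint fiber of $f'$. Intersecting with $D'$ shows that the multiple is $1$. So near $l$ their scheme-theoretic intersection, being Cohen--Macaulay, is $l$. Thus $\hat X$ is smooth along $l$, and $l$ has normal bundle $\OOO(-1)^{\oplus2}$.

The blowup $\tilde X$ of $l$, with exceptional divisor $G\simeq\PP^1\times\PP^1$, dominates $\hat X$ and $\hat X'$. Let $A$, $B$ be the pullbacks of lines from $Y$, $Y'$. They restrict to the two rulings of $G$, and
\[
-K_{\tilde X}=A+B,\qquad A^2\cdot B=A\cdot B^2=2,\qquad G|_G=-(A+B)|_G.
\]
The system $|A+B|$ contracts no divisor. Indeed, it embeds $G$, and any other contracted divisor would be vertical for both $f$ and $f'$, so its class on $X$ would be proportional to both $D$ and $D'$. Let $R\sim A-\mu G$, $\mu\ge1$, be the proper transform of the prime divisor $f^{-1}(f(l))$. As $R$ is not contracted, $0<A\cdot B\cdot R=2-\mu$. So $R\sim A-G$. Symmetrically we have a prime divisor $R'\sim B-G$. Put
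\[
L:=A+B-G\sim A+R'\sim B+R.
\]
Then $2L\sim -K_{\tilde X}+R+R'$, and
\[
A\cdot L\cdot R=0,\qquad (A+B)\cdot L\cdot R=1,\qquad (A+B)\cdot L^2=6,
\]
with the symmetric equalities for $R'$.

Flop $K$-trivial curves until $-G$ is nonnegative on all of them, and call the resulting weak Fano threefold $X^+$. The classes $A$, $B$ are trivial on the flopped curves, so they stay nef and the equalities above persist. The class $L$ is nonnegative on the $K$-trivial curves of $X^+$. By Theorem~\ref{th:MC} the curves in a $K$-negative extremal ray cover at least a divisor, so one of them is not contained in $R\cap R'$, and $L$ is nonnegative on it too. Thus $L$ is nef and big.

The contraction $\varphi\colon X^+\to V$ defined by $L$ maps $R$ and $R'$ onto curves of $L$-degree $1$. Hence $-K_V=2L$ and $L^3=3$. No curve is trivial for all of $A$, $B$, $G$, so $-K_{X^+}$ is $\varphi$-ample. Since $\rho(X^+)=3$, the morphism $\varphi$ is a composition of two contractions of type \type{B_1}. So $V$ is a terminal cubic. Both centers have $L$-degree $1$, so they map isomorphically onto lines and are smooth. Therefore $V$ is smooth exactly when $X^+$ is, that is, when $\hat X$ is.
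\end{proof}

\subsection{General members}
\label{general}
The link extends to small deformations of $\hat X$ \cite[\S11]{KM}, and the word \emph{general} refers to these deformations. A $\QQ$-factorial weak Fano threefold with terminal Gorenstein singularities has unobstructed deformations and is smoothable \cite{Mi}. So for general $X$ in any row, $\hat X$ and $\hat X'$ are smooth, and the singular points of $X$ correspond to the nontrivial fibers of $\tau$.

\begin{proposition}
\label{prop:count}
A general $X$ in each row has exactly $\#$ singular points.
\end{proposition}

\begin{proof}
\emph{Rows \no{3}, \no{5}.} A flopping curve is contracted by the projection from the center $P$, which is given by $|M-E|$, and it has degree $0$ with respect to $M-E$. So the flopping curves are the proper transforms of the lines through $P$. For general $P$ these transforms are disjoint. Classically, there are $12$ such lines on $Y_2$ (one over each bitangent drawn from a general point of $\PP^3$ to the branch quartic) and $6$ on $Y_3$.

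In all other rows \eqref{eq:table} gives $e=\#$. By Proposition~\ref{prop:flop} it is enough to find $e$ distinct flopping curves. This is automatic in \no{4}, \no{6}, \no{11}, \no{12}, where $e=1$.

\emph{Rows \no{1}, \no{8}.} Let $\FF[a_1,\dots,a_5]=\PP(\bigoplus\OOO_{\PP^1}(a_i))$, with tautological class $T$ and fiber $F$. By \cite[(2.11.7), (2.11.6)]{T}, $\hat X$ is an intersection of divisors of classes $2T$, $2T$ in $\FF[0^3,1^2]$, respectively $2T$, $2T-F$ in $\FF[0^2,1^3]$, and $H=T$. The $T$-trivial sections are parametrized by $\PP^2$, respectively $\PP^1$. A general member of $|2T|$ imposes a general quadratic equation on them, and a member of $|2T-F|$ contains them all. This leaves $4$, respectively $2$ curves.

\emph{Row \no{7}.} The threefold $Y_{10}$ is a singular Gushel--Mukai threefold \cite[Theorem~1.1]{BKM}. A general one contains six lines through its node \cite[\S4]{DIM}.

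\emph{Row \no{10}.} For a general cubic containing $\Gamma$, the span of $\Gamma$ cuts out a smooth cubic surface. Six of its lines are bisecant to $\Gamma$.

\emph{Rows \no{2}, \no{9}.} We count the lines meeting $\Gamma$. We have $Y=\Gr(2,W)\cap\PP^9$ with $\dim W=6$ (Gushel, Mukai; see \cite{BKM}). So we fix a general conic or line $\Gamma$ in the Grassmannian and take a general $\PP^9$ through it.

If $\Gamma$ is a conic, the lines of the Grassmannian meeting it form the fivefold $\PP(U)\times_\Gamma\PP(W/U)$. Here $U$ is the tautological subbundle, and $\PP$ parametrizes one-dimensional subspaces. Let $\xi_1$, $\xi_2$ be the relative hyperplane classes. Linear forms vanishing on $\Gamma$ give sections of $\xi_1+\xi_2$. These have no common zero, since the plane of $\Gamma$ meets the Grassmannian only in $\Gamma$. By Bertini's theorem, five general ones vanish at
\[
(\xi_1+\xi_2)^5=10\,\xi_1^2\xi_2^3+5\,\xi_1\xi_2^4=20-10=10
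\]
distinct points.

If $\Gamma$ is a line, write $\Gamma=\PP(u\wedge W_3)$ with $u\in W_3\subset W$ and $\dim W_3=3$. The projection from $\Gamma$ maps the points $v\wedge w$, for $v\in W_3$ and $w\in W$, onto a dense subset of a cone over $\PP(W_3)\times\PP(W/W_3)$. This cone has dimension $5$ and degree $6$. So $\PP^9$ contains six distinct planes $\langle\Gamma,v\wedge w\rangle$, and $Y$ contains the six lines $\langle v\wedge u,v\wedge w\rangle$.
\end{proof}

\section{Nonrationality}
\label{sect:nonrat}

\begin{lemma}
\label{lem:fib}
If $f$ is $\mathrm{dP}_k$ with $k\ge5$, or $\mathrm{CB}_k$ with $k\le4$, then $X$ is rational.
\end{lemma}

\begin{proof}
A smooth projective geometrically rational surface $S$ over $\CC(t)$ with $K_S^2\ge5$ is rational over $\CC(t)$ \cite[Ch.~IV]{Ma}, \cite{Is}. This settles the first case. In the second case take the pencil of lines through a general point $o$ of the discriminant (of $\PP^2$, if $k=0$). The preimage of the generic line is a smooth surface $S$ over $\CC(t)$ with $K_S^2=8-k$. If $k=4$, first contract one component of the fiber over $o$. This is possible because both components are defined over $\CC$.
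\end{proof}

\begin{proposition}
\label{prop:nonrat}
Every $X$ in the rows \no{2}, \no{4}, \no{5}, \no{9}, \no{10}, \no{12} is nonrational. So is a general $X$ in the other rows.
\end{proposition}

\begin{proof}
In the six listed rows $X$ is birational to a smooth cubic. This follows from the table, from Lemma~\ref{lem:cubic}, and from the fact that $Y_{14}$ is birational to a smooth cubic \cite[Theorem~4.5.8]{IP}. A smooth cubic threefold is nonrational \cite{CG}.

In the other rows we may assume by~\ref{general} that $\hat X$ and $\hat X'$ are smooth. In \no{3} and \no{11} the variety $Y$ is then a smooth quartic double solid, which is nonrational \cite{Vo}. In \no{6}, \no{7}, \no{8} the variety $\hat X'$ is a standard conic bundle over $\PP^2$ with discriminant of degree at least $6$, which is nonrational \cite[\S4]{Be}.

In \no{1} the model used in Proposition~\ref{prop:count} shows that $f$ has normal fibers and that $X\subset\PP^6$ is the intersection of a quadric of rank $4$ with two general quadrics. So $X$ has four nodes. A smooth intersection of three quadrics has Euler number $-24$, hence $\hat X$ has Euler number $-24+2\cdot4=-16$. By \cite{Al}, a smooth quartic del Pezzo fibration over $\PP^1$ with $\rho=2$ and normal fibers is nonrational unless its Euler number is $0$, $-4$ or $-8$.
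\end{proof}

\section{Proof of Theorem~\ref{th:2}}
\label{sect:proof}
In view of Propositions~\ref{prop:count} and~\ref{prop:nonrat}, it remains to derive the table. Let $X$ be nonrational with $h\ge8$. By Theorems~\ref{th:1} and~\ref{th:MC} and Lemma~\ref{lem:fib}, each of $f$, $f'$ is of type \type{B_2} or of one of the kinds (I)--(V).

\subsection{Type \type{B_2}}
If $f$ blows up a smooth point, then $(-K_Y)^3=h+8\ge16$. So $Y$ is $Y_2$ or a smooth $Y_3$, and $H=2(M-E)$. No curve on $\hat X'$ has $H$-degree $1$, hence $f'$ is also of type \type{B_2}. Moreover, $X$ is a del Pezzo threefold of degree $1$ or $2$, so it is a double cover of a variety with class group of rank $1$. The covering involution thus acts nontrivially on $\Cl(X)$ and exchanges the two sides. These are the rows \no{3} and~\no{5}.

From now on Assumption~\ref{ass} holds. By Propositions~\ref{prop:split} and~\ref{prop:flop}, we must find the pairs of lines of \eqref{eq:table}, with $p=0$ in (IV), such that
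\[
c=c',\qquad n+n'=h,\qquad \kappa+\kappa'>c.
\]

\subsection{One side is of kind (V)}
Let it be $f$. By \eqref{eq:h},
\[
n'-c=h-n-c=2(\kappa+p-1).
\]
We compare this with the last column of \eqref{eq:table}.

If $f'$ is of kind (I), then $\kappa=1-p$ and $\kappa'=c$. So $p=0$, $m=d-1$, $c=d+1$ and $h=4d+2$. For $d=2,3$ we get \no{11} and \no{12}.

If $f'$ is of kind (II), then $\kappa=-p$ and $\kappa'=c-2$, contrary to $\kappa+\kappa'>c$.

If $f'$ is of kind (III) or (IV), then $\kappa=-p$, so $c=d+\kappa\le3-p$. Since $c\ge4$ for kind (IV), the kind is (III), and $p=0$, $d=m=3$, $h=10$. Here $(-K_{Y'})^3=h+\frac12$, and $Y'$ has one singular point because $\hat X$ and $\hat X'$ are smooth. This is \no{10}.

If $f'$ is of kind (V), then $\kappa=d'+1-p$ and $\kappa'=c-d'$. So $p=0$ and $d\ge\kappa>d'$. By symmetry $d'>d$, a contradiction.

\subsection{One side is of kind (III) or (IV)}
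Let it be $f$. We may assume that $f'$ is not of kind (V), so $n'\le c+2$. Kind (III) would give $h\le6$. For kind (IV) we have $(-K_Y)^3=h+2m+2$, and $Y$ is singular if $m=0$. Theorem~\ref{th:1} leaves
\[
(m,h)=(0,8),\ (1,10),\ (2,8),
\]
with $Y=Y_{10}$ in the first case and $Y=Y_{14}$ in the other two. Accordingly $(c,n')=(4,6)$, $(5,7)$, $(6,4)$. So $f'$ is $\mathrm{CB}_6$, or $\mathrm{CB}_5$, or of kind (IV) with $m'=2$. These are \no{7}, \no{9} and \no{2}.

\subsection{Two fibrations}
For the kinds (I) and (I) we have $h=2c$ and $c\le4$, which gives \no{1}. For (I) and (II) we have $h=2c+2$ and $c\le4$, so $c=3$ or $4$, which gives \no{6} and \no{8}. For (II) and (II) we have $2(c-2)>c$ and $c\le5$. So $c=5$, $h=14$, and both sides are $\mathrm{CB}_5$. A singular terminal cubic is rational, by projection from a double point. Hence $\hat X$ and $\hat X'$ are smooth by Lemma~\ref{lem:cubic}, and we get \no{4}. \qed

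\end{document}
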